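\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\codim}{codim}

\title{A Short Proof of the Barnes--Wall Norm Spectrum Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write \(\Lambda_m\) for the \(2^m\)-dimensional Barnes--Wall lattice with minimum squared length \(d_m:=2^{m-1}\). Cao, Hu, Huang and Yang proved that its squared lengths strictly between \(d_m\) and \(2d_m\) are exactly the numbers \(2d_m-2^j\) with \(\lceil m/2\rceil\le j\le m-2\). We give a short proof directly from the generators of the lattice. The sign argument of the Mermin--Peres magic square yields a decomposition of a vector into four suitable blocks. By induction, \(2d_m-\|x\|^2\) is then a signed sum of four powers of two, each at least half as large as the sum, and is therefore itself a power of two.
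\end{abstract}

\section{Introduction}

The lattices of Barnes and Wall \cite{BW} are Euclidean counterparts of the binary Reed--Muller codes.
For such a code with minimum distance \(\delta\), Berlekamp and Sloane \cite{BS} found that any weight smaller than \(2\delta\) differs from \(2\delta\) by a power of two, and Kasami and Tokura \cite{KT} described the words of these weights.
According to the account in \cite{CHHY}, the lattice analogue was conjectured by Keller, and Nebe \cite{Nebe} established the first gap, which extends from the minimum to \(3/2\) times the minimum.
Cao, Hu, Huang and Yang \cite[Theorem~1.1]{CHHY} then settled the problem.

By the norm of \(x\) we always mean \(\|x\|^2\).
Let \(\Lambda_m\subset\mathbb R^{2^m}\) be the Barnes--Wall lattice, defined in \eqref{eq:definition} below, and let \(d_m:=2^{m-1}\) be its minimum norm.
The purpose of this paper is to give a simpler proof of their theorem.

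\begin{theorem}\label{thm:main}
If \(m\ge1\), then
\[
\bigl\{\|x\|^2:x\in\Lambda_m,\ d_m<\|x\|^2<2d_m\bigr\}
=
\bigl\{2d_m-2^j:j\in\mathbb Z,\ \lceil m/2\rceil\le j\le m-2\bigr\}.
\]
This set is nonempty exactly when \(m\ge4\).
\end{theorem}

The proof in \cite{CHHY}, which is the only earlier one we know, builds on a method of Kliuchnikov and Sch\"onnenbeck \cite{KS}: apply a symmetry, cut the vector in half, and use induction.
It passes to a model over \(\mathbb Z[i]\) and attaches a cut to each of the \(4^{m-1}-1\) nonidentity Pauli operators.
A nearly balanced cut is found by combining a Parseval identity with a congruence between the norms of the halves.
Odd and even \(m\) are treated separately, and one remaining value is eliminated modulo \(3\).

We keep the idea of cutting after a symmetry, but we cut into four blocks and need none of the other steps just described.
Given \(x\in\Lambda_m\), we look at six explicit images of \(x\).
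A comparison of signs shows that the blocks of one of them can be ordered as \((y_0,y_1,y_2,y_3)\) with
\[
\|y_0\|^2+\|y_i\|^2\le\tfrac12\|x\|^2\qquad(i=1,2,3).
\]
Suppose that \(T:=2d_m-\|x\|^2\) is positive.
Induction, applied to the three halves \((y_0,y_i)\) and to their common quarter \(y_0\), gives
\[
T=T_1+T_2+T_3-T_0,
\]
where every \(T_i\) is a power of two and is at least \(T/2\).
This forces \(T\) to be a power of two.
The classical divisibility of norms is needed only afterwards, to bound the exponent from below.

The comparison of signs is the magic-square argument of Mermin \cite{Mermin} and Peres \cite{Peres} from the foundations of quantum mechanics.
Planat \cite{Planat} has noted that the rays occurring in such arguments come from Barnes--Wall lattices, but we know of no earlier use of the square to restrict norms.
For the easy half of the theorem, that the listed norms occur, we use the vectors of \cite[Section~5]{CHHY}.
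Every fact that we need is proved below.

Section~\ref{sec:lattices} derives the required standard properties of the lattices from their generators, and Section~\ref{sec:blocks} produces the decomposition into four blocks.
The listed norms are realized in Section~\ref{sec:construction}, and the others are ruled out in Section~\ref{sec:exclusion}.
Section~\ref{sec:conclusion} contains closing remarks.

\section{Barnes--Wall Lattices and Their Generators}
\label{sec:lattices}

\subsection{The Lattice and Its Companion}

For \(m\ge0\), let \(V_m:=\mathbb F_2^m\).
We regard vectors of \(\mathbb R^{2^m}\) as functions on \(V_m\), with the standard inner product \(\langle\cdot,\cdot\rangle\), and denote the indicator function of \(U\subseteq V_m\) by \(\chi_U\).
Affine subspaces are understood to be nonempty.
As in \cite{BW,CHHY},
\begin{equation}\label{eq:definition}
\Lambda_m:=\operatorname{span}_{\mathbb Z}\bigl\{2^{\lfloor(\codim U)/2\rfloor}\chi_U:U\text{ an affine subspace of }V_m\bigr\}.
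\end{equation}
For \(k\in\mathbb Z\), a \emph{generator of level \(k\)} is a vector
\[
2^{k/2}\chi_U,\qquad U\text{ an affine subspace with }\codim U\le k+1.
\]
The generators of even level span \(\Lambda_m\).
Let \(\Lambda_m'\) be the \(\mathbb Z\)-span of the generators of odd level, and put
\[
\mathcal B_m:=\Lambda_m\cup\Lambda_m'.
\]
In the notation of \cite{CHHY}, \(\Lambda_m'\) is \(2^{-1/2}\Delta_m\).

\subsection{Affine Maps and the Hadamard Transformation}

For \(m\ge1\), let \(e:=(1,0,\dots,0)\in V_m\) and define
\[
(Hx)(t):=\frac{x(t+e)+(-1)^{t_1}x(t)}{\sqrt2}\qquad(t\in V_m).
\]
This map is orthogonal, since it acts on pairs of coordinates by \((u,v)\mapsto(u+v,u-v)/\sqrt2\).
Up to scaling, it is the transformation of \cite[Theorem~4.3]{BW}.

\begin{lemma}\label{lem:closure}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] If \(\varphi:V_r\to V_m\) is an affine map and \(x\in\mathcal B_m\), then \(x\circ\varphi\in\mathcal B_r\).
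\item[\textup{(ii)}] If \(m\ge1\), then \(H\Lambda_m\subseteq\Lambda_m'\) and \(H\Lambda_m'\subseteq\Lambda_m\).
\end{enumerate}
\end{lemma}

\begin{proof}
By linearity, it suffices to follow the level of a generator \(g=2^{k/2}\chi_U\).
The set \(\varphi^{-1}(U)\) is empty or is an affine subspace of codimension at most \(\codim U\).
Hence \(g\circ\varphi\) is zero or a generator of level \(k\), which gives (i).

For (ii), put \(U_1:=\{t\in U:t_1=1\}\). Then
\[
Hg=2^{(k-1)/2}(\chi_U+\chi_{U+e})-2^{(k+1)/2}\chi_{U_1}.
\]
If \(U+e=U\), the first term is a generator of level \(k+1\).
Otherwise \(U\) and \(U+e\) are disjoint and their union is an affine subspace of codimension \(\codim U-1\), so the first term is a generator of level \(k-1\).
The subtracted term is zero or a generator of level \(k+1\).
All these levels have parity opposite to that of \(k\).
\end{proof}

\subsection{Norm Divisibility}

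\begin{lemma}\label{lem:divisibility}
If \(m\ge2\), then \(2^{\lceil m/2\rceil}\) divides the norm of every vector in \(\Lambda_m\).
\end{lemma}

\begin{proof}
Let \(p=2^{k/2}\chi_U\) and \(q=2^{l/2}\chi_W\) be generators of even level.
It is enough to show that \(2^{\lceil m/2\rceil}\) divides \(\|p\|^2\) and \(2\langle p,q\rangle\).
The first number is \(2^{k+m-\codim U}\), whose exponent is at least \(m-1\ge m/2\).
The second is zero if \(U\cap W=\emptyset\). Otherwise
\[
2\langle p,q\rangle=2^{(k+l+2)/2+m-c},\qquad c:=\codim(U\cap W).
\]
Averaging the bounds \(c\le k+l+2\) and \(c\le m\) shows that this integer exponent is also at least \(m/2\).
\end{proof}

\section{Symmetries and Decompositions into Four Blocks}
\label{sec:blocks}

Throughout this section, \(m\ge2\).

\subsection{Block Symmetries}

Label the points of \(\mathbb F_2^2\) as \(w_0=(0,0)\), \(w_1=(1,0)\), \(w_2=(0,1)\), \(w_3=(1,1)\).
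We write \(x\in\mathbb R^{V_m}\) as \((x_0,x_1,x_2,x_3)\), where the \emph{blocks} are given by \(x_i(s):=x(w_i,s)\) for \(s\in V_{m-2}\).
Lemma~\ref{lem:closure}(i), applied to the maps \(s\mapsto(w_0,s)\) and \((t,s)\mapsto(tw_i,s)\) with \(t\in\mathbb F_2\), shows that
\begin{equation}\label{eq:restriction}
x\in\mathcal B_m
\quad\Longrightarrow\quad
x_0\in\mathcal B_{m-2}
\ \text{ and }\
(x_0,x_i)\in\mathcal B_{m-1}\quad(i=1,2,3).
\end{equation}

Let \(G\) be the group of orthogonal maps generated by the permutations of the blocks and by
\[
Hx=\tfrac1{\sqrt2}(x_0+x_1,\ x_0-x_1,\ x_2+x_3,\ x_2-x_3).
\]
All \(24\) permutations of \(\mathbb F_2^2\) are affine, so \(G\) preserves \(\mathcal B_m\) by Lemma~\ref{lem:closure}.
Let \(\tau_{ij}\) exchange blocks \(i\) and \(j\).
Then \(H\tau_{23}Hx=(x_0,x_1,x_2,-x_3)\), and conjugating by \(\tau_{03}\) shows that \(G\) contains
\[
S:x\longmapsto(-x_0,x_1,x_2,x_3).
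\]
It also contains \(F:=H\tau_{12}H\), which is given by
\begin{equation}\label{eq:F}
(Fx)_0=\tfrac12(x_0+x_i+x_j+x_k),
\qquad
(Fx)_i=\tfrac12(x_0+x_i-x_j-x_k).
\end{equation}
Here and in the rest of this section, \((i,j,k)\) runs through the cyclic shifts of \((1,2,3)\).

\subsection{The Magic-Square Argument}

For \(y\in\mathbb R^{V_m}\), define \(\varepsilon(y)=(\varepsilon_1(y),\varepsilon_2(y),\varepsilon_3(y))\) by
\[
\varepsilon_i(y):=\|y_0\|^2+\|y_i\|^2-\tfrac12\|y\|^2.
\]
The next lemma holds for all real vectors, whether or not they lie in a lattice.

\begin{lemma}\label{lem:square}
For every \(x\in\mathbb R^{V_m}\), there is a vector \(y\in Gx\) with \(\varepsilon_i(y)\le0\) for \(i=1,2,3\).
\end{lemma}

\begin{proof}
Consider the nine numbers
\[
a_i:=\varepsilon_i(x),\qquad
b_i:=\langle x_0,x_i\rangle+\langle x_j,x_k\rangle,\qquad
c_i:=\langle x_0,x_i\rangle-\langle x_j,x_k\rangle.
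\]
They satisfy
\begin{align*}
\|x_0+x_i\|^2+\|x_j+x_k\|^2&=\|x\|^2+2b_i,\\
\|x_0+x_i\|^2+\|x_j-x_k\|^2&=\|x\|^2+2c_i,
\end{align*}
and replacing \(x\) by \(Sx\) turns \(b_i\) into \(-c_i\).
The formulas for \(H\) and \(F\), together with the parallelogram law, therefore give
\begin{equation}\label{eq:square}
\begin{aligned}
\varepsilon(x)&=(a_1,a_2,a_3),
&\qquad \varepsilon\bigl(H(x_0,x_1,x_2,x_3)\bigr)&=(a_1,b_1,c_1),\\
\varepsilon(Fx)&=(b_1,b_2,b_3),
&\varepsilon\bigl(H(x_0,x_2,x_3,x_1)\bigr)&=(a_2,b_2,c_2),\\
\varepsilon(FSx)&=(-c_1,-c_2,-c_3),
&\varepsilon\bigl(H(x_0,x_3,x_1,x_2)\bigr)&=(a_3,b_3,c_3).
\end{aligned}
\end{equation}
The product of all eighteen entries is \(-\prod_i(a_ib_ic_i)^2\le0\).
Hence one of these six vectors, say \(y\), satisfies
\begin{equation}\label{eq:product}
\varepsilon_1(y)\varepsilon_2(y)\varepsilon_3(y)\le0.
\end{equation}

The permutation \(\tau_{0i}\tau_{jk}\) fixes \(\varepsilon_i\) and negates \(\varepsilon_j\) and \(\varepsilon_k\), so it preserves \eqref{eq:product}.
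We may thus assume that \(y_0\) is a shortest block of \(y\). Then, for each \(i\),
\[
\varepsilon_j(y)+\varepsilon_k(y)=\|y_0\|^2-\|y_i\|^2\le0.
\]
If one entry of \(\varepsilon(y)\) were positive, the other two would be negative, contrary to \eqref{eq:product}.
\end{proof}

The triples in \eqref{eq:square} correspond to the rows and columns of the Mermin--Peres square \cite{Mermin,Peres}.
Indeed, up to sign, the numbers \(2a_i,2b_i,2c_i\) are the values \(\langle x,Rx\rangle\) of its nine operators \(R\), acting on the four blocks.

\section{Construction of the Listed Norms}
\label{sec:construction}

We recall the construction of \cite[Section~5]{CHHY}.
Given an integer \(j\) with \(\lceil m/2\rceil\le j\le m-2\), let \(a:=m-j\), so that \(4\le2a\le m\).
The subspaces
\[
U:=\{t\in V_m:t_1=0\},
\qquad
W:=\{t\in V_m:t_2=\dots=t_{2a}=0\}
\]
and \(U\cap W\) have codimensions \(1\), \(2a-1\) and \(2a\).
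By \eqref{eq:definition}, the vector \(\chi_U-2^{a-1}\chi_W\) lies in \(\Lambda_m\). Its norm is
\[
|U|+2^{2a-2}|W|-2^a|U\cap W|
=2^{m-1}+2^{m-1}-2^{m-a}
=2d_m-2^j.
\]

\section{Exclusion of the Remaining Norms}
\label{sec:exclusion}

In this section, a power of two means a number \(2^j\) with \(j\in\mathbb Z\).

\begin{proposition}\label{prop:power}
Let \(m\ge0\) and \(x\in\mathcal B_m\). If \(T:=2^m-\|x\|^2\) is positive, then it is a power of two.
\end{proposition}

\begin{proof}
We use induction on \(m\).
For \(m=0\), we have \(\mathcal B_0=\mathbb Z\cup2^{-1/2}\mathbb Z\), so \(T\in\{\frac12,1\}\).
For \(m=1\), all norms are integers because \(H\Lambda_1'\subseteq\Lambda_1=\mathbb Z^2\), so \(T\in\{1,2\}\).

Let \(m\ge2\), and choose \(y\in Gx\) as in Lemma~\ref{lem:square}.
Then \(y\in\mathcal B_m\) and \(\|y\|^2=\|x\|^2\). Put
\[
T_0:=2\bigl(2^{m-2}-\|y_0\|^2\bigr),
\qquad
T_i:=2^{m-1}-\|y_0\|^2-\|y_i\|^2\quad(i=1,2,3).
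\]
Since \(\|y\|^2\) is the sum of the norms of the four blocks,
\begin{equation}\label{eq:four-terms}
T=T_1+T_2+T_3-T_0.
\end{equation}
For \(i=1,2,3\), we have \(T_i=T/2-\varepsilon_i(y)\ge T/2\), and \eqref{eq:four-terms} then gives \(T_0\ge T/2\) as well.
In particular, all four numbers are positive.
By \eqref{eq:restriction} and the induction hypothesis, they are powers of two.

Let \(P\) be the smallest of them.
Each \(T_i\) is an integer multiple of \(P\), and by \eqref{eq:four-terms} so is \(T\).
As \(0<T\le2P\), we conclude that \(T=P\) or \(T=2P\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The listed norms occur by Section~\ref{sec:construction}.
Conversely, suppose that \(x\in\Lambda_m\) and \(2^{m-1}<\|x\|^2<2^m\).
Since \(\|x\|^2\) is an integer, \(m\ge2\).
Proposition~\ref{prop:power} gives \(\|x\|^2=2^m-2^j\) with \(j\in\mathbb Z\).
The inequality \(\|x\|^2>2^{m-1}\) gives \(j\le m-2\), and Lemma~\ref{lem:divisibility} gives \(j\ge\lceil m/2\rceil\).
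Finally, \(\lceil m/2\rceil\le m-2\) holds exactly when \(m\ge4\).
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The powers of two in Theorem~\ref{thm:main} are explained by the signs in \eqref{eq:square} and the linear relation \eqref{eq:four-terms}.
Beyond the two initial cases, Proposition~\ref{prop:power} uses only the restriction property \eqref{eq:restriction} and invariance under \(G\).
Even the value of the minimum is a consequence: the proposition leaves no norm strictly between \(0\) and \(2^{m-1}\), and the indicator function of a hyperplane has norm \(2^{m-1}\).

One may ask whether the decomposition into four blocks also helps with the question, raised in \cite{CHHY}, of classifying the vectors of norm less than \(2d_m\) up to automorphisms.

\section{Declaration on the Use of Generative AI}

The proof and the text of this paper were produced by Claude, an AI model.

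\begin{thebibliography}{9}

\bibitem{BW}
E.~S. Barnes and G.~E. Wall,
Some extreme forms defined in terms of Abelian groups,
\emph{J. Austral. Math. Soc.} 1 (1959), 47--63.

\bibitem{BS}
E.~R. Berlekamp and N.~J.~A. Sloane,
Restrictions on weight distribution of Reed--Muller codes,
\emph{Information and Control} 14 (1969), 442--456.

\bibitem{CHHY}
Y.~Cao, S.~Hu, H.~Huang and M.~Yang,
The norm spectrum of Barnes--Wall lattices below twice the minimum,
arXiv:2610.15288, 2026.

\bibitem{KT}
T.~Kasami and N.~Tokura,
On the weight structure of Reed--Muller codes,
\emph{IEEE Trans. Inform. Theory} 16 (1970), 752--759.

\bibitem{KS}
V.~Kliuchnikov and S.~Sch\"onnenbeck,
Stabilizer operators and Barnes--Wall lattices,
arXiv:2404.17677, 2024.

\bibitem{Mermin}
N.~D. Mermin,
Simple unified form for the major no-hidden-variables theorems,
\emph{Phys. Rev. Lett.} 65 (1990), 3373--3376.

\bibitem{Nebe}
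G.~Nebe,
2026, Theorem~3.3, as quoted in \cite[Section~1]{CHHY}.

\bibitem{Peres}
A.~Peres,
Incompatible results of quantum measurements,
\emph{Phys. Lett. A} 151 (1990), 107--108.

\bibitem{Planat}
M.~Planat,
On small proofs of Bell--Kochen--Specker theorem for two, three and four qubits,
arXiv:1204.4275, 2012.

\end{thebibliography}

\end{document}
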